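\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pabc}{\mathbb{P}^1_{a,b,c}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\LM}{\mathcal{LM}}
\newcommand{\Fuk}{\mathcal{F}uk}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title{A short proof of homological mirror symmetry for $\mathbb{P}^1_{a,b,c}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

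\begin{abstract}
Cho, Hong and Lau proved that the localized mirror functor of the Seidel Lagrangian in $\Pabc$ is a derived equivalence when $1/a+1/b+1/c\le 1$. This paper gives a short proof which starts from the definition of the Fukaya category and treats all such triples at once. It uses no open-closed map, no classification of polygons, and no computation of the mirror matrix factorization beyond leading order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Homological mirror symmetry \cite{Ko} predicts that the Fukaya category of a symplectic manifold has an algebraic description. For the genus two curve, Seidel \cite{Se} obtained one from an immersed circle $\bar L$ in a sphere with three orbifold points. Cho, Hong and Lau \cite{CHL} showed that the deformations of this circle produce both a superpotential $W$ and a functor $\LM$ to its matrix factorizations, and they proved the following theorem. As in their proof, factorizations are taken over $\Lambda[[x,y,z]]$, where $\Lambda$ is the Novikov field.

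\begin{theorem}[{\cite[Theorem 1.5]{CHL}}]\label{thm:main}
Suppose $\frac1a+\frac1b+\frac1c\le1$. The localized mirror functor of the Seidel Lagrangian induces an equivalence of triangulated categories
$$D^\pi\Fuk(\Pabc)\stackrel{\cong}{\longrightarrow}D^\pi\MF(W).$$
\end{theorem}

Their proof determines the factorization $\LM(\bar L)$ entry by entry, and then draws on three other sources. The first is \cite{CHKL}, which classifies the polygons bounded by $\bar L$ and shows that $W$ has an isolated singularity, treating the elliptic and hyperbolic cases separately. The second is Dyckerhoff's work \cite{Dy} on the stabilized residue field. The third is the generation criterion of \cite{Ab,AFOOO}, which rests on open-closed maps and the Cardy relation. One is led to ask:

\smallskip
\noindent\textbf{Question}: \emph{Does the theorem follow from the elementary Floer theory of curves alone?}
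\smallskip

We show that it does. The proof has three parts.

\subsection{The singularity of the superpotential}
Outside the two smallest triangles, each corner of a polygon costs a definite amount of area. After the variables are rescaled by this amount, $W$ has just four terms of non-positive valuation. Nakayama's lemma then shows that its singularity is isolated (Proposition \ref{prop:isolated}).

The rescaling and the leading terms were found by Amorim, Cho, Hong and Lau \cite{ACHL}. They compute the Jacobian ring by means of a convergence theorem and a flat deformation. We only need an upper bound for its dimension, and this requires neither.

\subsection{The functor on morphisms}
The degree-raising part of the differential of $P=\LM(\bar L)$ is forced to be a Koszul differential (Proposition \ref{prop:koszul}). It follows that morphisms from $P$ to \emph{any} factorization are computed by the fiber of that factorization at the origin. The fiber of $\LM(Y)$ is the Floer complex $CF(\bar L,Y)$. Hence $\LM$ is bijective on morphisms from $\bar L$ to every object $Y$, and we never have to compute a Floer differential on $\bar L$.

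This is a form of Koszul duality, and closely related arguments appear in \cite{Dy}, in the work of J.~Smith \cite{Sm} on minimal deformations of exterior algebras, and in Lau--Tan \cite{LT}. The comparison map is evaluation at the unit, which is used in \cite[Section 7.6]{CHL} to prove injectivity.

\subsection{Generation of the Fukaya category}
The main simplification is that generation by $\bar L$ becomes a consequence of the first two parts. Together with Poincar\'e duality, they show that $\bar L$ split-generates an orthogonal summand of the derived Fukaya category. A short argument with simple closed curves shows that there is no proper non-zero summand (Proposition \ref{prop:indec}).

The strategy comes from Bridgeland \cite{Br} and Bridgeland--King--Reid \cite{BKR}, and Pomerleano \cite{Po} has used a version of it for wrapped Fukaya categories. Proposition \ref{prop:indec} is a symplectic analogue of the indecomposability of equivariant derived categories \cite{BKR,BO}. For closed manifolds, the automatic generation theorems of Perutz--Sheridan \cite{PS} and Ganatra \cite{Ga} have a similar spirit, but they pass through the generation criterion.

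\begin{remark}
We use the same Fukaya category as \cite{CHL}, namely Seidel's Morse--Bott model with its strict units, and take its construction as given. The properties needed are listed as (F1)--(F4) below. The lemmas of \cite{CHL,CHKL} that we still need are reproved here.
\end{remark}

Section \ref{sec:alg} is algebraic and gives a criterion for $\LM$ to be an equivalence. Section \ref{sec:quot} proves indecomposability for finite quotients of surfaces. Section \ref{sec:sphere} checks the remaining hypotheses for $\Pabc$.

\section{Algebraic criterion for localized mirror functor}\label{sec:alg}

Let $\Lambda$ be the Novikov field over $\C$ with parameter $T$. Denote its valuation ring by $\Lambda_0$ and the maximal ideal of $\Lambda_0$ by $\Lambda_+$. Put $R=\Lambda[[x_1,\dots,x_n]]$ and $\m=(x_1,\dots,x_n)$.

\subsection{Matrix factorizations of Koszul type}
An object of $\MF(w)$, for $w\in\m$, is a $\Z/2$-graded free $R$-module $Q$ of finite rank with an odd endomorphism $\delta_Q$ whose square is $w$. Its fiber $Q|_0=Q/\m Q$ is a complex. We write $\hom(P,Q)$ for the complex of $R$-linear maps, with differential $d\phi=\delta_Q\phi-(-1)^{|\phi|}\phi\delta_P$, and $\Hom^*(P,Q)$ for its cohomology.

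Let $K^\bullet$ be the exterior algebra over $R$ on $X_1,\dots,X_n$, with the Koszul differential $\kappa=\sum_i x_iX_i\wedge(\cdot)$. As the $x_i$ form a regular sequence,
\begin{equation}\label{eq:koszul}
0\to\Hom_R(K^n,M)\to\cdots\to\Hom_R(K^0,M)\to M/\m M\to0
\end{equation}
is exact for every free $R$-module $M$.

\begin{defn}
A factorization is of \emph{Koszul type} if it is identified with $(K,\kappa+\delta')$, where $\delta'$ lowers the exterior degree.
\end{defn}

\begin{lemma}\label{lem:ev}
Let $P,Q\in\MF(w)$, with $P$ of Koszul type. Then
$$\ev:\hom(P,Q)\to Q|_0,\qquad \phi\mapsto\phi(1)\bmod\m,$$
is a quasi-isomorphism, natural in $Q$.
\end{lemma}

\begin{proof}
The map is surjective and natural, and it is a chain map because $\delta_P(1)\in\m P$. We show that its kernel is acyclic.

Let $\phi$ be a homogeneous cocycle in the kernel which vanishes on $K^j$ for all $j<i$. If $i=0$, then $\phi(1)\in\m Q$. If $i>0$, the equation $d\phi=0$ restricted to $K^{i-1}$ reads $\phi\kappa=0$. In both cases \eqref{eq:koszul} gives $\psi:K^{i+1}\to Q$, of parity opposite to $\phi$, with $\phi=\psi\kappa$ on $K^i$. Extend $\psi$ by zero. Then $\psi\in\ker\ev$, and for a suitable sign $\phi\pm d\psi$ vanishes on $K^j$ for all $j\le i$. After $n+1$ steps we have written $\phi$ as a coboundary in $\ker\ev$.
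\end{proof}

We say that $w$ has an \emph{isolated singularity} if the ideal $J(w)=(\partial_1w,\dots,\partial_nw)$ contains some power $\m^N$. The next lemma is well known \cite{Sch,KMV,Dy}. We include the usual argument, which is short at this point.

\begin{lemma}\label{lem:gen}
If $w$ has an isolated singularity, then any $P\in\MF(w)$ of Koszul type split-generates $\MF(w)$.
\end{lemma}

\begin{proof}
Differentiating the matrix equation $\delta_Q^2=w$ shows that $\partial_iw$ is null-homotopic on every $Q$. So $x_i^N$ is null-homotopic, and $Q$ is a summand of the cone of $x_i^N:Q\to Q$. By the octahedral axiom, this cone is an iterated extension of copies of the cone of $x_i$. Applying this for $i=1,\dots,n$ in turn, we see that $K\otimes Q$ split-generates $Q$.

Now $(K,\kappa)$ is a factorization of $0$ of Koszul type. By Lemma \ref{lem:ev},
$$\hom(K\otimes Q,Q')=\hom(K,\hom(Q,Q'))\simeq\hom(Q,Q')|_0=(Q|_0)^\vee\otimes_\Lambda Q'|_0 .$$
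By the same lemma, the cohomology of the last complex is $\Hom^*(H\otimes_\Lambda P,Q')$, where $H$ is the finite-dimensional space $H^*(Q|_0)$. All of this is natural in $Q'$, so Yoneda's lemma gives $K\otimes Q\cong H\otimes_\Lambda P$.
\end{proof}

\subsection{The functor}
We recall the construction of \cite[Section 2.3]{CHL}, with the conventions used there. In particular a strict unit satisfies $m_2(e,v)=v$ and $m_2(v,e)=(-1)^{|v|}v$, and every $m_k$ with $k\ne2$ vanishes when an input is $e$.

\begin{setup}\label{setup}
Let $\CC$ be a strictly unital $\Z/2$-graded $A_\infty$-category over $\Lambda$, with $m_0=0$ and finite-dimensional morphism spaces. Let $L$ be an object with unit $e$ and with $\Hom^*(L,L)\neq0$. Let $X_1,\dots,X_n\in\CC(L,L)$ be odd elements such that $\bb=\sum_i x_iX_i$ satisfies
\begin{equation}\label{eq:MC}
\sum_{k\ge1}m_k(\bb,\dots,\bb)=W\cdot e\qquad\text{for some }W\in\m.
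\end{equation}
\end{setup}

For $y\in R\otimes\CC(L,Y)$ and composable morphisms $v_1,\dots,v_k$ starting at $Y$, put
$$\n_k(y;v_1,\dots,v_k)=\sum_{l\ge0}m_{l+1+k}(\underbrace{\bb,\dots,\bb}_{l},y,v_1,\dots,v_k).$$
The sum converges $\m$-adically. Add up the $A_\infty$-relations with inputs $(\bb,\dots,\bb,y,v_1,\dots,v_k)$. By \eqref{eq:MC} and unitality, the terms whose inner operation involves only $\bb$'s sum to $Wy$ if $k=0$, and to zero otherwise. For $k=0$ we get $\n_0^2=-W$. For $k>0$ we get the equations which say that
$$\LM(Y)=\big(R\otimes\CC(L,Y),\n_0\big),\qquad \LM_k(v_1,\dots,v_k)=\pm\n_k(\,\cdot\,;v_1,\dots,v_k)$$
is an $A_\infty$-functor, the signs being those of the Yoneda embedding. This is the \emph{localized mirror functor}. As in \cite{CHL}, we identify $\MF(-W)$ with $\MF(W)$ by reversing the sign of the differential on the odd summand.

\subsection{The criterion}
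A \emph{central idempotent} of $\CC$ is a family of idempotents $\pi_Y\in\Hom^0(Y,Y)$, one for each object, which commutes with all morphisms of the graded category $H^*\CC$. We call $\CC$ \emph{indecomposable} if the only such families are $0$ and $1$.

\begin{theorem}\label{thm:criterion}
In Setup \ref{setup}, assume the following.
\begin{enumerate}
\item[(i)] $\LM(L)$ is of Koszul type, with $1\in K^0$ corresponding to $-e$.
\item[(ii)] $W$ has an isolated singularity.
\item[(iii)] There is a homogeneous linear form $\tr$ on $\Hom^*(L,L)$ such that the pairing $\tr(v\circ u)$ between $\Hom^*(L,Y)$ and $\Hom^*(Y,L)$ is perfect for every object $Y$ of $\CC$.
\item[(iv)] $\CC$ is indecomposable.
\end{enumerate}
Then $L$ split-generates $\CC$, and $\LM$ induces an equivalence $F:D^\pi\CC\to D^\pi\MF(W)$.
\end{theorem}

\begin{proof}
Let $\CA\subset D^\pi\CC$ be the subcategory split-generated by $L$. For an object $Y$ of $\CC$, the fiber $\LM(Y)|_0$ is $(\CC(L,Y),m_1)$. Since $\n_1(e;v)=v$, the composite
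$$\Hom^*(L,Y)\stackrel{F}{\longrightarrow}\Hom^*(FL,FY)\stackrel{\ev}{\longrightarrow}\Hom^*(L,Y)$$
is the identity up to sign. By Lemma \ref{lem:ev} the first arrow is bijective. Passing to cones and summands in both variables,
\begin{equation}\label{eq:ff}
F:\Hom^*(A,Y)\stackrel{\cong}{\longrightarrow}\Hom^*(FA,FY)\qquad(A\in\CA,\ Y\in D^\pi\CC).
\end{equation}
Together with Lemma \ref{lem:gen}, this shows that $F|_\CA$ is an equivalence. It remains to prove that every object $Y$ of $\CC$ lies in $\CA$.

Choose $Y'\in\CA$ and an isomorphism $FY'\to FY$. By \eqref{eq:ff} it comes from a morphism $Y'\to Y$, whose cone $Y''$ satisfies $FY''=0$. By \eqref{eq:ff} again, $\Hom^*(\CA,Y'')=0$.

The form $\tr$ defines a natural transformation $\Hom^*(\,\cdot\,,L)\to\Hom^*(L,\,\cdot\,)^\vee$ of cohomological functors on $D^\pi\CC$. It is an isomorphism by (iii) and the five lemma. Hence $\Hom^*(Y'',\CA)=0$ as well. So the triangle $Y'\to Y\to Y''\to Y'[1]$ splits, and every morphism between objects of $\CC$ is block diagonal for the decompositions $Y\cong Y'\oplus Y''$.

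The projections onto the summands $Y''$ therefore form a central idempotent. It vanishes on the non-zero object $L$, so it vanishes identically by (iv). Thus $Y\cong Y'$.
\end{proof}

\section{Fukaya category of a finite-group quotient}\label{sec:quot}

In this section we verify conditions (iii) and (iv). Let $\Sigma$ be a closed connected Riemann surface of genus at least one. Let $G$ be a finite group which acts effectively and holomorphically on $\Sigma$ and preserves an area form $\omega$.

\subsection{Review of the definition}
We follow \cite{Se} and \cite[Sections 3.4, 3.5]{CHL}. The objects of $\Fuk(\Sigma)$ form a countable $G$-invariant collection of oriented, embedded, non-contractible circles with spin structures. They are in general position and avoid the ramification points. We call them \emph{curves}. The following facts are standard \cite{Se,SeBook}.
\begin{enumerate}
\item[(F1)] $HF^*(C,C)\cong H^*(S^1;\Lambda)$, and the product pairs $HF^*(C,D)$ and $HF^{1-*}(D,C)$ perfectly into $HF^1(C,C)\cong\Lambda$.
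\item[(F2)] For transverse curves, $CF^*(C,D)$ is spanned by the intersection points, graded by their signs, and the differential counts immersed bigons. In particular the Euler characteristic of $HF^*(C,D)$ is $[C]\cdot[D]$, up to a universal sign.
\end{enumerate}

The group $G$ acts strictly on $\Fuk(\Sigma)$. An object of $\Fuk(\Sigma/G)$ is the direct sum of the curves in a $G$-orbit, and the morphisms are the $G$-invariant Floer cochains. Every object is non-zero by (F1). The sum of the pairings in (F1) is $G$-invariant, so in characteristic zero it remains perfect on invariants. This is condition (iii).

It is convenient to enlarge the category in two ways. First, we add generic curves until the collection is $C^1$-dense among embedded non-contractible circles. Second, for each curve $C$ we add the object
$$\widehat C=\bigoplus_{g\in G}gC,$$
with $G$ permuting the summands, and again take invariant cochains as morphisms. The orbit of $C$ is a retract of $\widehat C$, by averaging over the stabilizer of $C$. Condition (iii) still holds.

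Nothing is lost by this. If the conclusion of Theorem \ref{thm:criterion} holds for a category, then it holds for each full subcategory containing $L$. From now on $\Fuk(\Sigma/G)$ denotes the enlarged category.

\subsection{Indecomposability}

\begin{lemma}\label{lem:curves}
\begin{enumerate}
\item Any two curves are joined by a finite chain of curves in which consecutive members have non-zero Floer cohomology.
\item For each $g\ne1$ in $G$, some curve $C$ is not isomorphic to $gC$ in $H^0\Fuk(\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Two non-separating curves have non-zero homology classes, so some primitive class pairs non-trivially with both. This class is represented by a curve, and (F2) applies.

If $C$ separates, then both of its sides have positive genus. Choose a curve $D$ made of one non-separating arc on each side. Then $D$ is non-separating, and no component of $\Sigma\setminus(C\cup D)$ is a disc. So any two lifts of $C$ and $D$ to the universal cover meet at most once \cite[Lemma 1.8]{FM}. There is thus no immersed bigon, and $HF^*(C,D)$ has rank two.

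(2) Suppose that $gC\cong C$ for all $C$. By (F2), $g$ acts trivially on $H_1(\Sigma)$. Its fixed points are isolated and have index one, so the Lefschetz formula says that there are $\chi(\Sigma)\le0$ of them. Hence $\Sigma$ is a torus $\R^2/\Z^2$ and $g$ is a non-zero translation. It displaces either a horizontal or a vertical circle from itself. A nearby curve $C$ then has $HF^*(C,gC)=0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:indec}
The category $\Fuk(\Sigma/G)$ is indecomposable.
\end{prop}

\begin{proof}
The decomposition
$$\Hom^*(\widehat C,\widehat D)=\bigoplus_{g\in G}HF^*(C,gD)$$
is a $G$-grading compatible with composition. By (F1), the finite-dimensional algebra $\Hom^0(\widehat C,\widehat C)$ consists of the scalars in degree $1\in G$.

Let $\pi$ be a central idempotent, and write $\pi_{\widehat C}=\sum_g\pi_{C,g}$ as a sum of homogeneous parts. For $u\in HF^*(C,D)$, comparing degrees gives $u\circ\pi_{C,g}=\pi_{D,g}\circ u$. The elements $\pi_{C,1}$ and $(\pi_{C,g})^{|G|}$ are scalars. By the last equation and Lemma \ref{lem:curves}(1), they do not depend on $C$. Put $\lambda=\pi_{C,1}$.

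If $g\ne1$, then $(\pi_{C,g})^{|G|}=0$. Otherwise $\pi_{C,g}:C\to gC$ would be an isomorphism for every $C$, contrary to Lemma \ref{lem:curves}(2).

Now consider a product of $|G|$ factors of the form $\pi_{C,g}$ with $g\neq1$. Two of its $|G|+1$ initial segments have the same degree. So some non-empty block of consecutive factors has degree $1$ and is a scalar. This scalar is zero, since a product of non-units in a finite-dimensional algebra is a non-unit. Hence $(\pi_{\widehat C}-\lambda)^{|G|}=0$.

As $\pi_{\widehat C}$ is idempotent, it follows that $\pi_{\widehat C}=\lambda\in\{0,1\}$. Every object is a retract of some $\widehat C$, so $\pi=\lambda$ on all objects.
\end{proof}

\section{The orbifold sphere $\mathbb{P}^1_{a,b,c}$}\label{sec:sphere}

It remains to verify \eqref{eq:MC}, (i) and (ii) for the Seidel Lagrangian. We write $(a_1,a_2,a_3)=(a,b,c)$ and $(x_1,x_2,x_3)=(x,y,z)$, and assume $\sum1/a_i\le1$.

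\subsection{The Seidel Lagrangian and its lifts}
Place the orbifold points on the equator. The reflection $\tau$ in the equator satisfies $\tau^*\omega=-\omega$. Up to a diffeomorphism commuting with $\tau$, the Seidel Lagrangian $\bar L$ is given in longitude and latitude by
$$\theta\mapsto(2\theta,\ \sin3\theta),\qquad\theta\in\R/2\pi\Z.$$
It always runs east, and $\tau$ acts on it by $\theta\mapsto\theta+\pi$. Its three double points lie on the equator and cut it into six edges, which are alternately northern and southern.

The complement of $\bar L$ consists of a northern triangle, a southern triangle and three bigons. The triangles have the same area $\alpha$. The $i$-th bigon contains the orbifold point of order $a_i$ and has area $\beta_i$. (In \cite{CHL} one has $\beta_i=2\alpha$.) We number the double points so that the $i$-th one does not lie on the $i$-th bigon.

Write $\Pabc=U/\Gamma$, where $U$ is the Euclidean or hyperbolic plane. The preimage of $\bar L$ tiles $U$ by \emph{triangles} and \emph{white tiles}. A white tile of type $i$ covers the $i$-th bigon. It has area $a_i\beta_i$, and it has $a_i$ northern and $a_i$ southern edges. Every edge separates a triangle from a white tile.

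By definition $\Fuk(\Pabc)=\Fuk(\Sigma/G)$, where $\Sigma$ is a finite Galois manifold cover in which $\bar L$ lifts to embedded circles. Our proof applies to any such cover. The existence of one is due to \cite{CHKL,CHL}, and here is a direct argument.

\begin{lemma}\label{lem:cover}
Such a cover exists, and in any such cover the lifts of $\bar L$ are non-contractible.
\end{lemma}

\begin{proof}
Let $\ell:\R\to U$ be a lift of $\bar L$. Since $\bar L$ crosses the three segments of the equator twice in cyclic order, $\ell(\theta+2\pi)=\gamma\ell(\theta)$ with $\gamma=(r_1r_2r_3)^2$. Here the $r_i$ are the reflections in the sides of a geodesic triangle. If $r_1r_2r_3$ were a reflection $r$, the mirror of $r_3$ would pass through the center of the rotation $rr_3=r_1r_2$, which is the opposite vertex. So $r_1r_2r_3$ is a glide reflection. Thus $\gamma$ has no fixed point and has infinite order, which proves the second claim.

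Let $\theta_j$ and $\theta_j+\pi$ be the parameters of the $j$-th double point. Between them $\bar L$ is a simple loop which separates one orbifold point from the other two. Hence $\ell(\theta_j+\pi)=\rho_j\ell(\theta_j)$ for a non-trivial rotation $\rho_j\in\Gamma$. It does not commute with $\gamma$, because $\gamma$ moves its center.

The finitely generated linear group $\Gamma$ is residually finite and virtually torsion-free, by the theorems of Malcev and Selberg. So it has a torsion-free normal subgroup $\Gamma'$ of finite index which contains none of the three commutators $[\rho_j,\gamma]$. A double point of the image of $\ell$ in $\Sigma=U/\Gamma'$ would make some $\rho_j$ a power of $\gamma$ in $\Gamma/\Gamma'$, which is impossible.
\end{proof}

\subsection{Floer generators and polygons}
We have $CF(\bar L,\bar L)=A_0\oplus A_1\oplus A_2\oplus A_3$, where $A_i$ has the parity of $i$ and
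$$A_0=\langle e\rangle,\quad A_1=\langle X_1,X_2,X_3\rangle,\quad A_2=\langle\bar X_1,\bar X_2,\bar X_3\rangle,\quad A_3=\langle p\rangle.$$
The unit $e$ and the point class $p$ are the critical points of a Morse function on the circle. The generators $X_i$ and $\bar X_i$ sit at the $i$-th double point.

The spin structure on $\bar L$ is the non-trivial one. It is recorded by an odd number of marked points, and we put one on each northern edge. Other choices only change the signs of some generators.

By a \emph{polygon} we mean an immersed disc $\Delta$ in $U$ with boundary on the edges, all of whose corners are convex and occupy the corner of a triangle. A corner over the $i$-th double point is labelled $X_i$. Let $s(\Delta)$ be the number of marked points along $\partial\Delta$. We need the following cases of the definition of the $A_\infty$-operations \cite{Se}, \cite[Section 3.4]{CHL}.
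\begin{enumerate}
\item[(F3)] The coefficient of $\bar X_j$ in $m_k(X_{i_1},\dots,X_{i_k})$ is the sum of $\pm T^{\omega(\Delta)}$ over polygons with ordered corners $X_{i_1},\dots,X_{i_k},X_j$, read counterclockwise and taken modulo $\Gamma$. The sign is $(-1)^{s(\Delta)}$ if $\partial\Delta$ runs east, and $(-1)^{s(\Delta)+k}$ if it runs west. The coefficient of $e$ is a signed count of the same kind, with the last corner replaced by a boundary point lying over $e$.
\item[(F4)] The coefficient of $p$ in $m_2(X_1,\bar X_1)$ is $\pm1$. It comes from the constant triangle.
\end{enumerate}

\subsection{Weak bounding cochains}
We use the reflection argument of \cite[Section 7.3]{CHL}. Our choice of marked points shortens the sign count.

\begin{lemma}\label{lem:MC}
The element $\bb=x_1X_1+x_2X_2+x_3X_3$ satisfies \eqref{eq:MC}.
\end{lemma}

\begin{proof}
The left side of \eqref{eq:MC} is even, so we must show that the coefficient of each $\bar X_j$ vanishes. Let $\Delta$ be a contributing polygon, with $k+1$ corners. At a corner of a triangle one edge enters and the other leaves. So $\partial\Delta$ runs east throughout or west throughout. Accordingly, the corners all lie in northern triangles or all lie in southern ones. Since northern and southern edges alternate along $\bar L$, each side of $\Delta$ has an odd number of edges.

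The mirror image $\tau\Delta$ contributes the same monomial with the same area, and its counterclockwise boundary runs in the opposite direction. Now $s(\Delta)$ counts the northern edges of $\partial\Delta$, and $s(\tau\Delta)$ counts the southern ones. Thus $s(\Delta)+s(\tau\Delta)\equiv k+1\pmod 2$, and the two contributions cancel by (F3).
\end{proof}

\subsection{The singularity of the mirror superpotential}
A \emph{star of type $i$} is the union of a white tile of type $i$ with either its $a_i$ northern or its $a_i$ southern neighbors. It is a polygon with $a_i$ corners, all labelled $X_i$.

\begin{lemma}\label{lem:area}
Let $\Delta$ be a polygon with $n_i$ corners labelled $X_i$, for $i=1,2,3$. If $\Delta$ is not a single triangle of the tiling, then
$$\omega(\Delta)\ \ge\ \sum_in_i(\alpha+\beta_i),$$
with equality exactly for stars.
\end{lemma}

\begin{proof}
Pull the tiling back to the domain of $\Delta$. By symmetry we may assume that the corners lie in northern triangles. The triangle at a corner has two edges on $\partial\Delta$. Its third edge is interior, as otherwise it would be all of $\Delta$. So different corners lie in different triangles, and the triangle at a corner $X_i$ has exactly one neighbor in $\Delta$, a white tile of type $i$.

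Divide the area of each white tile equally among its northern edges. Assign to each corner $X_i$ the area $\alpha$ of its triangle and the share $\beta_i$ of the interior edge of that triangle. No area is assigned twice, which gives the inequality.

Equality means that every triangle lies at a corner, and that every northern edge of every white tile borders such a triangle. These triangles have only one neighbor and $\Delta$ is connected. So there is just one white tile, and $\Delta$ is a star.
\end{proof}

\begin{prop}\label{prop:isolated}
The superpotential $W$ has an isolated singularity.
\end{prop}

\begin{proof}
Fix a lift of $e$ to $U$, and let $E$ be the edge containing it. By (F3), $W$ counts the polygons with a boundary point at this lift. The edge $E$ borders exactly one triangle $t$. It also lies on the boundary of exactly one star of each type $i$. Indeed, if the white tile along $E$ has type $i$, this is the star around that tile which omits $t$. Otherwise it is the star of type $i$ which contains $t$.

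Put $u_i=T^{\alpha+\beta_i}x_i$ and $S=2\alpha+\beta_1+\beta_2+\beta_3>0$. By Lemma \ref{lem:area},
$$W=\pm T^{-S}u_1u_2u_3\pm u_1^{a_1}\pm u_2^{a_2}\pm u_3^{a_3}+W_+,$$
where all coefficients of $W_+(u_1,u_2,u_3)$ lie in $\Lambda_+$. Write $\partial_i=\partial/\partial u_i$. The elements
$$T^S\partial_iW,\qquad u_i\partial_iW-u_j\partial_jW$$
of $J(W)$ have coefficients in $\Lambda_0$. Let $I\subset\Lambda_0[[u_1,u_2,u_3]]$ be the ideal they generate. Modulo $\Lambda_+$ they become, up to sign,
$$u_2u_3,\quad u_3u_1,\quad u_1u_2,\qquad a_iu_i^{a_i}\pm a_ju_j^{a_j}\quad(i\ne j).$$
The ideal of $\C[u_1,u_2,u_3]$ generated by these contains each $u_i^{a_i+1}$, so it has finite codimension $\mu$.

For every $N$, the $\Lambda_0$-module $\Lambda_0[[u_1,u_2,u_3]]/(I+(u_1,u_2,u_3)^N)$ is finitely generated. By Nakayama's lemma it is generated by $\mu$ elements. Tensoring with $\Lambda$ gives
$$\dim_\Lambda R/(J(W)+\m^N)\le\mu\qquad\text{for all }N.$$
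So $\m^N\subset J(W)+\m^{N+1}$ for some $N$. Nakayama's lemma for $R$ now gives $\m^N\subset J(W)$.
\end{proof}

\subsection{Transform of the Seidel Lagrangian}

\begin{prop}\label{prop:koszul}
The factorization $\LM(\bar L)$ is of Koszul type, with $1\in K^0$ corresponding to $-e$.
\end{prop}

\begin{proof}
Put $P_i=R\otimes A_i$, and write $\n_0=\delta_3+\delta_1+\delta_{-1}+\delta_{-3}$, where $\delta_j$ maps $P_i$ to $P_{i+j}$. Unitality gives $\n_0(e)=m_2(\bb,e)=-\bb$, so $\delta_3=0$. The part of $\n_0^2=-W$ of degree two then reads $\delta_1^2=0$. It suffices to find isomorphisms $f_i:K^i\to P_i$ with $f_{i+1}\kappa=\delta_1f_i$.

Set $f_0(1)=-e$ and $f_1(X_j)=X_j$. Once $f_{i-1}$ and $f_i$ are defined, we have $\delta_1f_i\kappa=\delta_1^2f_{i-1}=0$, and \eqref{eq:koszul} supplies $f_{i+1}$. It remains to see that $f_2$ and $f_3$ are invertible modulo $\m$.

Compare the coefficients of $x_i$ in $f_2\kappa(X_j)=\delta_1X_j$. This shows that $f_2(X_i\wedge X_j)\bmod\m$ is the $A_2$-component of $m_2(X_i,X_j)$. Every polygon contains a triangle of the tiling, so its area exceeds $\alpha$ unless it equals that triangle. Modulo $\Gamma$ there are two triangles, and their corners have opposite cyclic orders. For $\{i,j,k\}=\{1,2,3\}$, (F3) therefore gives
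$$f_2(X_i\wedge X_j)\bmod\m\ \in\ T^\alpha\Big(\pm\bar X_k+\sum_l\Lambda_+\bar X_l\Big).$$
Hence $f_2$ is invertible.

If $f_3$ vanished modulo $\m$, then $\delta_1=f_3\kappa f_2^{-1}$ would vanish on $P_2$ modulo $\m^2$. But $\delta_1\bar X_1$ contains the term $\pm x_1p$, by (F4). As $K^3$ and $P_3$ have rank one, $f_3$ is invertible.
\end{proof}

\subsection{Homological mirror symmetry}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Sigma$ be a cover as in Lemma \ref{lem:cover}, with deck group $G$. It has genus at least one because $\sum1/a_i\le1$. By Lemma \ref{lem:MC}, the category $\Fuk(\Sigma/G)$ and the object $\bar L$ fit into Setup \ref{setup}. Conditions (i), (ii) and (iv) of Theorem \ref{thm:criterion} are Propositions \ref{prop:koszul}, \ref{prop:isolated} and \ref{prop:indec}, and (iii) was deduced from (F1) in Section \ref{sec:quot}. Hence $\bar L$ split-generates, and $\LM$ induces an equivalence $D^\pi\Fuk(\Pabc)\cong D^\pi\MF(W)$.
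\end{proof}

\end{document}
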